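\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cg}{\langle}
\newcommand{\cd}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ruot}{\mathsf{Ruot}}
\newcommand{\BrSch}{\mathsf{BrSch}}
\newcommand{\step}[2]{\par\vspace{5pt}\noindent\underline{Step #1}: #2.\par\vspace{2pt}}

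\title{Regularized unbalanced optimal transport as the relaxed branching Schr\"odinger problem: a proof by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baradat and Lavenant proved that the lower semi-continuous envelope of the value of the branching Schr\"odinger problem is, up to an initial term, the value of a regularized unbalanced optimal transport problem. We give a short proof of this theorem under the same assumptions: the initial law is any nontrivial point process, and the number of offspring only has a first moment.

The original proof identifies the two dual problems by means of classical solutions of the FKPP equation and of an It\^o formula for branching Brownian motion. We need neither. The generating function of the process lies below every smooth supersolution, by induction on the generations. Conversely, averaging its past values against the heat kernel turns it into a smooth supersolution, by Jensen's inequality.
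\end{abstract}

\section{Introduction}

The Schr\"odinger problem asks for the law of least entropy relative to Brownian motion with given initial and final marginals. Its value is that of a regularized optimal transport problem \cite{Leo}. In \cite{BL}, Baradat and Lavenant found the counterpart of this fact for transport with creation and destruction of mass. The reference process becomes a branching Brownian motion (BBM), and the two values agree only after taking a lower semi-continuous (l.s.c.) envelope.

\emph{The aim of this note is to prove their theorem, in its full generality, without stochastic calculus and without constructing any classical solution of a nonlinear equation.} We first recall the two problems, then explain the argument and compare it with earlier work.

\subsection{The two problems}

We work on the torus $\T^d$ and on the time interval $[0,1]$. Throughout, we fix a \textbf{diffusivity} $\nu>0$, a \textbf{branching mechanism} $(q_k)_{k\ge0}$, that is, nonnegative numbers with $\sum_k kq_k<+\infty$, and an \textbf{initial law} $R_0$ on finite configurations of particles. We set
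\begin{equation}\label{eq:data}
\lambda:=\sum_{k\ge0}q_k,\qquad \Phi(z):=\sum_{k\ge0}q_kz^k,\qquad \Psi^*(s):=\nu\sum_{k\ge0}q_k\big(e^{(k-1)s/\nu}-1\big).
\end{equation}
The function $\Psi^*$ is convex and l.s.c., and we call $\Psi$ its Legendre transform.

Let $R$ be the law of the BBM in which each particle is replaced by $k$ particles at rate $q_k$, and let $M_t$ be the sum of the Dirac masses at the particles alive at time $t$. For two nonnegative measures $\rho_0,\rho_1$, the \emph{branching Schr\"odinger problem} is
\begin{equation}\label{eq:BrSch}
\BrSch(\rho_0,\rho_1):=\inf_P\big\{\nu H(P|R)\ :\ \E_P[M_0]=\rho_0,\ \E_P[M_1]=\rho_1\big\},
\end{equation}
where $H$ is the relative entropy. The value $\ruot(\rho_0,\rho_1)$ of \emph{regularized unbalanced optimal transport} (RUOT) is, informally, the least energy
\[
\int_0^1\!\!\int\Big(\frac12|v|^2+\Psi(r)\Big)\rho\dd x\dd t\qquad\text{subject to}\qquad \partial_t\rho+\operatorname{div}(\rho v)=\frac\nu2\Delta\rho+r\rho,
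\]
among curves $\rho$ going from $\rho_0$ to $\rho_1$. Finally, the initial law enters through
\begin{equation}\label{eq:L}
L_{R_0}(\xi):=\log\E_{R_0}\big[e^{\cg\xi,M\cd}\big],\qquad L^*_{R_0}(\rho_0):=\sup_{\xi\in C(\T^d)}\ \cg\xi,\rho_0\cd-L_{R_0}(\xi).
\end{equation}
The main result of \cite{BL}, which is Theorem~\ref{thm:main} below, reads as follows.

\medskip
{\it Unless the initial configuration is almost surely empty, the l.s.c.\ envelope of $\BrSch$ is the function $(\rho_0,\rho_1)\mapsto\nu L^*_{R_0}(\rho_0)+\ruot(\rho_0,\rho_1)$.}

\subsection{A convexity argument for the equality of the two duals}

After an exponential change of unknown, the dual of RUOT is posed on the smooth supersolutions of the FKPP equation
\[
\partial_tu=\frac\nu2\Delta u+\Phi(u)-\lambda u .
\]
The dual of \eqref{eq:BrSch} involves the generating function $w(t,x)=\Em_x[\prod f(X)]$, where the product runs over the particles alive at time $t$ in a BBM started from one particle at $x$. Formally, $w$ solves FKPP with initial datum $f$. The difficulty is that $f$ may exceed $1$. Then $w$ may be infinite, $\Phi$ may be infinite beyond some radius, and classical solutions may fail to be unique \cite[Remark~3.8]{BL}.

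Our observation is that it suffices to compare $w$ with smooth \emph{supersolutions}, and that these can be written down directly. With $\tau_s$ the heat kernel and $\kappa$ a smooth probability density supported at small positive times, we use
\begin{equation}\label{eq:idea}
u(t)=\int\kappa(r)\,\tau_{\nu r}*w(t-r)\dd r .
\end{equation}
This function is smooth because the kernel is, and it is a supersolution because $\Phi$ is convex. Since $R_0$ is arbitrary, we also need an upper bound on $u(1)$ by $w(1)$ at \emph{every} point, although $w(1)$ may be unbounded. This is why the kernel looks only at the past, and why its spatial variance is tied to the delay: Duhamel's formula gives $\tau_{\nu r}*w(1-r)\le e^{\lambda r}w(1)$ everywhere.

\subsection{Overview of the contribution and of earlier work}

\paragraph{Comparison with the original proof}
The plan of comparing two dual problems is that of \cite{BL}.\footnote{All numbers and comparisons refer to the arXiv version of \cite{BL}.} So are the two standard duality computations of Section~\ref{sec:prelim}, which we prove again so that no result of \cite{BL} is needed. What changes is the identification of the two duals. In \cite{BL} it rests on three ingredients:
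\begin{itemize}
\item a weak--strong comparison principle for FKPP (Proposition~3.9 there);
\item the construction of classical solutions up to time $1$, by local existence and continuation below a barrier (Lemma~3.10 and Proposition~3.11);
\item a martingale identity for these solutions (Theorem~3.12), which relies on the stochastic integrals and the It\^o formula for BBM developed in Section~4.2 and Appendix~B.
\end{itemize}
All three are replaced here by Lemma~\ref{lem:min} and Proposition~\ref{prop:moll}. Chapter~5 of \cite{BL} contains a second proof, valid under exponential moment assumptions. It goes through a correspondence between competitors, which is a separate result that we do not address.

\paragraph{Origin of the ingredients}
The integral equation for $w$ and its minimality are classical \cite{Sko,INW,McK}; see \cite{RS} for the same monotone iteration in PDE terms. Smoothing subsolutions of convex Hamilton--Jacobi equations by convolution is a standard device in stochastic control \cite{FV,Kry}. Combining the heat kernel with Jensen's inequality goes back to \cite{Fuj}, and averaging along a semigroup is the usual way of approximating excessive functions from below \cite{BG}. The closest step in \cite{BL} is Lemma~3.10, where a convolution in space produces the barrier mentioned above. Our contribution is to notice that the space-time average \eqref{eq:idea} is itself an almost optimal competitor in the dual of RUOT.

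Among related works, \cite{DT} exploits the convexity of $\Phi$ to represent $w$ by control problems when $0\le f\le1$. The recent paper \cite{CRT} proves a Kantorovich duality for transport by controlled branching diffusions. It concerns a different problem, with a fixed offspring distribution and under coercivity and moment assumptions.

\section{The two problems and their duals}\label{sec:prelim}

In this section we define the two problems rigorously and compute their duals. Besides the linear heat equation, we use only two theorems of convex analysis, which we recall first.

\subsection{Notations and classical tools}

We write $Q:=[0,1]\times\T^d$, and ``smooth'' means $C^\infty$. The set $\M_+(\T^d)$ of finite nonnegative measures carries the topology of weak convergence, and $\M_\delta(\T^d)$ is the subset of finite sums of unit Dirac masses, including the zero measure. Integration is denoted by $\cg\cdot,\cdot\cd$. With the convention $0\cdot\infty=0$, the function $\Phi$ is nondecreasing from $[0,+\infty]$ to $[0,+\infty]$.

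\paragraph{Heat kernel}
The kernel $\tau_s$ of $e^{s\Delta/2}$ is smooth and positive on $(0,+\infty)\times\T^d$. We set
\[
\A:=\partial_t-\frac\nu2\Delta+\lambda,\qquad S_tf:=e^{-\lambda t}\,\tau_{\nu t}*f,\qquad S_0f:=f .
\]
As $\1_{t>0}\,e^{-\lambda t}\tau_{\nu t}$ is a fundamental solution of $\A$, we have the two usual forms of Duhamel's formula.
\begin{itemize}
\item[(D1)] If $u$ is smooth on $Q$, then $u(t)=S_tu(0)+\int_0^tS_{t-s}(\A u)(s)\dd s$.
\item[(D2)] If $f\in C(\T^d)$ and $h\in L^1((0,T)\times\T^d)$, then $U(t):=\1_{t>0}\big(S_tf+\int_0^tS_{t-s}h(s)\dd s\big)$ satisfies $\A U=\delta_{t=0}\otimes f+\1_{t>0}h$ in the sense of distributions on $(-\infty,T)\times\T^d$.
\end{itemize}

\paragraph{Convex duality}
Let $\V$ be a normed space with dual $\V'$. Legendre transforms are taken in the duality between $\V$ and $\V'$.
\begin{itemize}
\item \emph{Fenchel--Moreau} \cite[Chapter~I, Propositions~3.3 and~4.1]{ET}. If $F:\V'\to[0,+\infty]$ is convex and not identically $+\infty$, its l.s.c.\ envelope for the weak-$\star$ topology is $F^{**}$.
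\item \emph{Fenchel--Rockafellar} \cite[Theorem~1.12]{Bre}. Let $F,G:\V\to(-\infty,+\infty]$ be convex. If there is a point where both are finite and $G$ is continuous, then
\[
-\inf_\V\,(F+G)=\min_{\mu\in\V'}\ F^*(-\mu)+G^*(\mu).
\]
\end{itemize}

\subsection{Duality for regularized unbalanced optimal transport}

Let $\V:=C(Q;\R\times\R^d\times\R)$. Its dual consists of triples of measures $\mu=(\rho,m,\zeta)$ on $Q$, where $m$ and $\zeta$ stand for $v\rho$ and $r\rho$. Given $\rho_0,\rho_1\in\M_+(\T^d)$ and $\phi$ smooth on $Q$, we put
\begin{gather*}
\K:=\Big\{(a,b,c)\in\V\ :\ a+\frac12|b|^2+\Psi^*(c)\le0\text{ on }Q\Big\},\\
\DD\phi:=\Big(\partial_t\phi+\frac\nu2\Delta\phi,\ \nabla\phi,\ \phi\Big),\qquad J(\phi):=\cg\phi(1),\rho_1\cd-\cg\phi(0),\rho_0\cd .
\end{gather*}
The next definition is that of \cite[Definitions~2.2, 2.6 and~2.8]{BL}.

\begin{Def}\label{def:ruot}
The energy of $\mu\in\V'$ is $E_\Psi(\mu):=\sup_{z\in\K}\cg z,\mu\cd$, and
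\[
\ruot(\rho_0,\rho_1):=\inf\big\{E_\Psi(\mu)\ :\ \cg\DD\phi,\mu\cd=J(\phi)\text{ for all smooth }\phi\big\}.
\]
\end{Def}

The constraint is the weak form of $\partial_t\rho+\operatorname{div}m=\frac\nu2\Delta\rho+\zeta$ with boundary values $\rho_0,\rho_1$. We call a smooth function $\phi$ \emph{admissible} if $\DD\phi\in\K$, that is, if
\[
\partial_t\phi+\frac12|\nabla\phi|^2+\frac\nu2\Delta\phi+\Psi^*(\phi)\le0\qquad\text{on }Q.
\]

\begin{Prop}\label{prop:dual_ruot}
We have $\ruot(\rho_0,\rho_1)=\sup\{J(\phi):\phi\text{ admissible}\}$.
\end{Prop}

\begin{proof}
Let $G$ be $0$ on $\K$ and $+\infty$ elsewhere, so that $G^*=E_\Psi$. As $\DD$ is injective, we can define a convex function by $F(\DD\phi):=-J(\phi)$ and $F:=+\infty$ outside the range of $\DD$. Then $F^*(-\mu)=\sup_\phi\{J(\phi)-\cg\DD\phi,\mu\cd\}$ is $0$ if $\mu$ satisfies the constraint, and $+\infty$ otherwise. The claim is thus the Fenchel--Rockafellar identity, provided some $\DD\bar\phi$ lies in the interior of $\K$.

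The function $\Psi^*$ is finite on $(-\infty,0]$ and vanishes at $0$. With $\gamma:=1+|\Psi^*(-1)|$, convexity gives $\Psi^*(s)\le(\gamma-1)|s|$ on $[-1,0]$. Hence $\bar\phi(t,x):=-e^{\gamma(t-1)}$ satisfies $\partial_t\bar\phi+\Psi^*(\bar\phi)\le\bar\phi\le-e^{-\gamma}$. Its values lie in a compact subset of $(-\infty,0)$, where $\Psi^*$ is continuous, so $\DD\bar\phi$ is interior to $\K$.
\end{proof}

\subsection{Duality for the branching Schr\"odinger problem}

In the BBM, each particle follows a Brownian motion with generator $\frac\nu2\Delta$ during an exponential time of parameter $\lambda$. It is then replaced, at its current position, by $k$ children with probability $q_k/\lambda$. All these choices are independent, and no particle dies if $\lambda=0$. The particles present at time $0$ form generation $0$, and $\Em_x$ denotes the expectation when there is a single one, located at $x$.

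Under $\Em_x$, generation $n$ has mean size $(\sum_kkq_k/\lambda)^n$. Given the genealogical tree, each of its members is born in $[0,1]$ with probability at most $\lambda^n/n!$. The mean number of births in $[0,1]$ is therefore finite, and
\begin{equation}\label{eq:nonexpl}
\text{almost surely, only finitely many particles are born in }[0,1].
\end{equation}

We call $R$ the law of $(M_t)_{t\in[0,1]}$ on c\`adl\`ag paths in $\M_+(\T^d)$, when $M_0$ has law $R_0$, a probability measure on $\M_\delta(\T^d)$. The infimum in \eqref{eq:BrSch} runs over probability measures $P$ on this path space. There, $H(P|R):=\E_P[\log(\mathrm dP/\mathrm dR)]$ if $P\ll R$, and $H(P|R):=+\infty$ otherwise. We denote by $\overline{\BrSch}$ the l.s.c.\ envelope of $\BrSch$ on $\M_+(\T^d)^2$. For $\sigma,\theta\in C(\T^d)$, let
\[
Y:=\frac{\cg\sigma,M_0\cd+\cg\theta,M_1\cd}{\nu},\qquad \Lambda(\sigma,\theta):=\nu\log\E_R\big[e^Y\big]\in(-\infty,+\infty].
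\]

\begin{Prop}\label{prop:dual_brsch}
We have $\displaystyle\overline{\BrSch}(\rho_0,\rho_1)=\sup_{\sigma,\theta\in C(\T^d)}\ \cg\sigma,\rho_0\cd+\cg\theta,\rho_1\cd-\Lambda(\sigma,\theta)$.
\end{Prop}

\begin{proof}
Extend $\BrSch$ to pairs of signed measures by $+\infty$ outside the closed set $\M_+(\T^d)^2$. It is nonnegative, and convex because $H(\cdot|R)$ is. Its Legendre transform at $(\sigma,\theta)$ is $\nu\sup_P\{\E_P[Y]-H(P|R)\}$, where $P$ ranges over the laws of finite entropy under which $N:=M_0(\T^d)+M_1(\T^d)$ is integrable. If such a $P$ has density $Z$ with respect to $R$, Jensen's inequality gives
\[
\E_P[Y]-H(P|R)=\E_P\big[\log(e^Y/Z)\big]\le\log\E_R\big[e^Y\big].
\]
Conversely, for large $n$, the law $P_n$ with density proportional to $e^Y\1_{N\le n}$ is allowed. It yields the value $\log\E_R[e^Y\1_{N\le n}]$, which increases to $\log\E_R[e^Y]$. So $\BrSch$ is not identically $+\infty$, its Legendre transform is $\Lambda$, and the Fenchel--Moreau theorem applies.
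\end{proof}

\section{Equality of the values: a proof by mollification}

We now show that the two dual problems agree. After stating the result, we compare the generating function of the BBM with smooth supersolutions of FKPP, and then we conclude.

\subsection{Statement of the result}

\begin{Thm}[{Baradat--Lavenant, \cite[Theorem~3.3]{BL}}]\label{thm:main}
Let $\nu>0$, let $(q_k)_{k\ge0}$ be nonnegative with $\sum_kkq_k<+\infty$, and let $R_0\ne\delta_0$ be a probability measure on $\M_\delta(\T^d)$. Then for all $\rho_0,\rho_1\in\M_+(\T^d)$,
\[
\overline{\BrSch}(\rho_0,\rho_1)=\nu L^*_{R_0}(\rho_0)+\ruot(\rho_0,\rho_1)\qquad\text{in }[0,+\infty].
\]
\end{Thm}

\begin{Rem}
The assumption $R_0\neq\delta_0$ cannot be dropped \cite[Remark~3.4]{BL}. On the other hand, our proof uses the first moment of $(q_k)$ only to obtain \eqref{eq:nonexpl}. It therefore applies to every summable branching mechanism for which the process does not explode.
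\end{Rem}

\subsection{The generating function and the supersolutions of FKPP}

By a \emph{smooth supersolution} we mean a smooth function $u:Q\to(0,+\infty)$ such that $\A u\ge\Phi(u)$ at every point. In this subsection we fix a continuous function $f:\T^d\to(0,+\infty)$, and we define
\begin{equation}\label{eq:w}
w(t,x):=\Em_x\big[e^{\cg\log f,M_t\cd}\big]\in(0,+\infty],\qquad(t,x)\in Q.
\end{equation}

\begin{Lem}\label{lem:min}
The function $w$ is Borel, and it satisfies everywhere on $Q$
\begin{equation}\label{eq:mild}
w(t)=S_tf+\int_0^tS_{t-s}\Phi(w(s))\dd s .
\end{equation}
Moreover, $w\le u$ for every smooth supersolution $u$ with $u(0)=f$.
\end{Lem}

\begin{proof}
Define $w_n(t,x)$ as in \eqref{eq:w}, with the expectation restricted to the event that no particle of generation $n$ is born in $[0,t]$. Then $w_0=0$, and $w_n$ increases to $w$ by \eqref{eq:nonexpl}.

We compute $w_{n+1}(t,x)$ according to the fate of the first particle. The event that it is still alive at time $t$ contributes $S_tf(x)$. Otherwise it dies at a time $r\le t$ and at a point $y$, leaving $k$ children, with probability $q_ke^{-\lambda r}\tau_{\nu r}(x-y)\dd r\dd y$. These children start independent BBMs, so the conditional expectation is $w_n(t-r,y)^k$. Summing over $k$ and setting $s=t-r$, we get
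\[
w_{n+1}(t)=S_tf+\int_0^tS_{t-s}\Phi(w_n(s))\dd s .
\]
Thus each $w_n$ is Borel, and \eqref{eq:mild} follows by monotone convergence.

If $u$ is a smooth supersolution with $u(0)=f$, then (D1) gives $u(t)\ge S_tf+\int_0^tS_{t-s}\Phi(u(s))\dd s$. As $\Phi$ is nondecreasing, $w_n\le u$ for all $n$ by induction, and so $w\le u$.
\end{proof}

The next proposition is an approximate converse, and it is the heart of the proof.

\begin{Prop}\label{prop:moll}
Assume that $w(1,x_0)<+\infty$ for some $x_0\in\T^d$. Then for every $\eps>0$ there is a smooth supersolution $u$ such that, everywhere on $\T^d$,
\[
u(0)\ge e^{-\eps}f\qquad\text{and}\qquad u(1)\le e^{\eps}w(1).
\]
\end{Prop}

\begin{proof}
\step{1}{Integrability before time $1$}
For $r\in[0,1]$, applying $S_r$ to \eqref{eq:mild} at time $1-r$ gives
\begin{equation}\label{eq:past}
S_rw(1-r)=S_1f+\int_0^{1-r}S_{1-s}\Phi(w(s))\dd s\le w(1).
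\end{equation}
We evaluate this at $x_0$. For $T<1$, the kernels of $S_{1-s}$ with $s\in[0,T]$ are bounded below by a positive constant. Hence $w$ and $\Phi(w)$ are integrable on $[0,T]\times\T^d$.

\step{2}{Extension to negative times}
Choose a smooth function $g$ on $\T^d$ with $e^{-\eps}f<g<f$. Since $w(t)\ge S_tf$ and $S_tf\to f$ uniformly as $t\to0$, we have $w>\max g$ on a subset of $Q$ of positive measure. By Step~1, $\Phi(w)$ is finite almost everywhere, so $\Phi(\max g)<+\infty$. Let $C:=\Phi(\max g)+\frac\nu2\|\Delta g\|_\infty$, pick $\eta_0\in(0,1)$ with $C\eta_0<\min g$, and extend $w$ by
\[
w(t):=g+Ct\qquad\text{for }-\eta_0<t<0 .
\]
At these times $0<w\le\max g$, and therefore $\A w\ge C-\frac\nu2\Delta g\ge\Phi(w)$. At $t=0$, the function $w$ jumps upwards from $g$ to $f$. Applying (D2) to \eqref{eq:mild}, we obtain in the sense of distributions on $(-\eta_0,1)\times\T^d$
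\begin{equation}\label{eq:distrib}
\A w=\1_{t<0}\,\A(g+Ct)+\delta_{t=0}\otimes(f-g)+\1_{t>0}\,\Phi(w)\ \ge\ \Phi(w).
\end{equation}

\step{3}{Mollification}
Let $\eta\in(0,\eta_0)$, and let $\kappa$ be a smooth probability density with compact support in $(0,\eta)$. Then $K(r,y):=\kappa(r)\tau_{\nu r}(y)$ is a smooth probability density on $\R\times\T^d$. Writing $\star$ for the convolution in space and time, we set
\[
u(t):=(K\star w)(t)=\int_0^\eta\kappa(r)\,\tau_{\nu r}*w(t-r)\dd r,\qquad t\in[0,1].
\]
This involves $w$ only on a compact subset of $(-\eta_0,1)\times\T^d$, where it is positive and integrable. So $u$ is positive and smooth on $Q$. Test \eqref{eq:distrib} against $(s,y)\mapsto K(t-s,x-y)$, and apply Jensen's inequality to each term of the series $\Phi$. This gives, at every point of $Q$,
\[
\A u\ \ge\ K\star\Phi(w)\ \ge\ \Phi(K\star w)=\Phi(u).
\]
Thus $u$ is a smooth supersolution. At the final time, \eqref{eq:past} yields
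\[
u(1)=\int_0^\eta\kappa(r)\,e^{\lambda r}S_rw(1-r)\dd r\le e^{\lambda\eta}w(1).
\]
At the initial time, $u(0)=\int_0^\eta\kappa(r)(\tau_{\nu r}*g-Cr)\dd r$ tends to $g$ uniformly as $\eta\to0$, and $g>e^{-\eps}f$. Both required inequalities therefore hold for small $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{1}{Change of unknown}
If $\phi$ is smooth and $u(t):=e^{\phi(1-t)/\nu}$, then by \eqref{eq:data}
\[
\A u-\Phi(u)=-\frac u\nu\Big(\partial_t\phi+\frac12|\nabla\phi|^2+\frac\nu2\Delta\phi+\Psi^*(\phi)\Big),
\]
where the bracket is evaluated at time $1-t$. So $\phi$ is admissible if and only if $u$ is a smooth supersolution. For $\theta\in C(\T^d)$, let
\[
V_\theta(x):=\nu\log\Em_x\big[e^{\cg\theta,M_1\cd/\nu}\big]\in(-\infty,+\infty],
\]
which is $\nu\log w(1,x)$ for $f=e^{\theta/\nu}$. Lemma~\ref{lem:min} and Proposition~\ref{prop:moll} translate as follows.
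\begin{itemize}
\item[(a)] Every admissible $\phi$ satisfies $V_{\phi(1)}\le\phi(0)$.
\item[(b)] If $V_\theta\not\equiv+\infty$ and $\eps>0$, some admissible $\phi$ satisfies $\phi(1)\ge\theta-\eps$ and $\phi(0)\le V_\theta+\eps$.
\end{itemize}
The formula \eqref{eq:L} for $L_{R_0}(\xi)$ makes sense for every Borel function $\xi:\T^d\to(-\infty,+\infty]$, and it is nondecreasing in $\xi$. Given $M_0$, the families of the initial particles are independent, so
\begin{equation}\label{eq:branch}
\Lambda(\sigma,\theta)=\nu L_{R_0}\Big(\frac{\sigma+V_\theta}{\nu}\Big).
\end{equation}

\step{2}{Lower bound}
Let $\phi$ be admissible and $\xi\in C(\T^d)$. Take $\theta:=\phi(1)$ and $\sigma:=\nu\xi-\phi(0)$. By (a) and \eqref{eq:branch}, $\Lambda(\sigma,\theta)\le\nu L_{R_0}(\xi)$. Proposition~\ref{prop:dual_brsch} then gives
\[
\overline{\BrSch}(\rho_0,\rho_1)\ge\nu\big(\cg\xi,\rho_0\cd-L_{R_0}(\xi)\big)+J(\phi).
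\]
Taking the supremum over $\xi$ and $\phi$, and using Proposition~\ref{prop:dual_ruot}, we get the inequality ``$\ge$''.

\step{3}{Upper bound}
Let $\sigma,\theta\in C(\T^d)$ with $\Lambda(\sigma,\theta)<+\infty$. Since $R_0\ne\delta_0$, formula \eqref{eq:branch} forces $V_\theta\not\equiv+\infty$. Given $\eps>0$, take $\phi$ as in (b) and define $\xi\in C(\T^d)$ by $\nu\xi:=\sigma+\phi(0)-\eps$. Then $\nu\xi\le\sigma+V_\theta$, so that $\nu L_{R_0}(\xi)\le\Lambda(\sigma,\theta)$. Together with $\theta\le\phi(1)+\eps$ and Proposition~\ref{prop:dual_ruot}, this gives
\begin{align*}
\cg\sigma,\rho_0\cd+\cg\theta,\rho_1\cd-\Lambda(\sigma,\theta)
&\le\nu\big(\cg\xi,\rho_0\cd-L_{R_0}(\xi)\big)+J(\phi)+\eps\,(\rho_0+\rho_1)(\T^d)\\
&\le\nu L^*_{R_0}(\rho_0)+\ruot(\rho_0,\rho_1)+\eps\,(\rho_0+\rho_1)(\T^d).
\end{align*}
We let $\eps\to0$ and take the supremum over $(\sigma,\theta)$. By Proposition~\ref{prop:dual_brsch}, this is the inequality ``$\le$''.
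\end{proof}

\end{document}
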